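\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cW}{\mathcal W}\newcommand{\bR}{\mathbb R}
\newcommand{\eps}{\varepsilon}\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\title{Relative entropy and non-stationary horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the Quantum Null Energy Condition, as convexity of the relative entropy, for the Klein--Gordon field on spacetimes with no Killing field. We consider null hypersurfaces whose cuts bound a compact region. In dimensions four and five, the result covers non-expanding horizons obeying the null convergence condition and their conformal images, among them the event horizon of a spherically symmetric collapse. In dimension three there is no geometric restriction. We construct a normal state, in the folium of the Hadamard states, for which the algebras of all cuts form half-sided modular inclusions. The entropy relative to this state is convex for every normal state and finite for quasi-free Hadamard states, and its second derivative does not depend on the choices made. Conversely, in the presence of shear no normal reference state makes the relative entropy convex.
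\end{abstract}

\section{Introduction}
The Quantum Null Energy Condition (QNEC) bounds the null energy density of a quantum field from below by a second variation of entropy \cite{BFLW,BFKLW}. Its operator algebraic form is
\[
\frac{d^2}{d\lambda^2}S^{\cR_\lambda}(\varphi\|\omega)\geq0\,.
\]
Here $S$ is Araki's relative entropy, $\omega$ is a reference state, and $\cR_\lambda$ is the algebra of a region whose edge slides along a null hypersurface $\cN$. The conjecture asks the expansion and shear of $\cN$ to vanish. It asks for no symmetry of the spacetime.

Ciolli, Longo, Ranallo and Ruzzi \cite{CLRR} approached the QNEC on curved spacetimes in two steps. They proved convexity for coherent states along a half-sided modular inclusion, and they obtained such inclusions from a Killing flow and a KMS state. The first step is now complete: after the work of Ceyhan and Faulkner \cite{CF} and of Hollands and Longo \cite{HL}, Faulkner \cite{F} has proved convexity for every normal state and every half-sided modular inclusion. The second step has remained tied to symmetry, as for null planes \cite{CTT,MTW}, Killing horizons \cite{SV,Wa} and conformally flat spacetimes \cite{DMMR}. On a general horizon it is not even clear what $\omega$ should be. One can prescribe a chiral vacuum on each generator, as in \cite{KW,DPP,GW}. But there are infinitely many generators, and such a state need not be normal in the physical representation; see the recent analysis of Satishchandran and Sorce \cite{SS}.

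In this paper we carry out the second step without a Killing field. Let the cuts of $\cN$ bound a compact region. We call $\cN$ \emph{admissible} if the spacetime has dimension three, or if it has dimension four or five and, after a conformal change of metric, $\cN$ is totally geodesic and $\Ric(k,\cdot)$ vanishes on $T\cN$, with $k$ the null generator. In dimension four this means that the shear and the Weyl scalar $\Psi_1$ vanish.

Our main result, Theorem \ref{main}, is that every admissible $\cN$ carries a \emph{horizon vacuum} $\omega$ for the Klein--Gordon field. This is a normal state whose modular groups act on $\cN$ as the dilations about the cuts. Let $u$ be the affine parameter of the rescaled metric and $\cR_f$ the algebra of the cut $u=f(y)$. Then
\[
\lambda\mapsto S^{\cR_{f+\lambda q}}(\varphi\|\omega)
\]
is convex for every normal state $\varphi$ and every $q\geq0$. It is finite if $\varphi$ is a quasi-free Hadamard state. Exciting $\varphi$ by a classical wave $\phi$ adds
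\[
2\pi\int q^2(\partial_u\phi)^2\,dA
\]
to the second derivative, which on a non-expanding horizon is the null energy term of the QNEC. Changing the horizon vacuum changes the entropy by an affine function of $\lambda$, so the second derivative is intrinsic.

The condition on the shear cannot be removed. Theorem \ref{shear} shows that, if any normal reference state makes the relative entropy convex, then $\cN$ is shear-free.

To construct $\omega$ we identify the given spacetime with a stationary one through characteristic data on $\cN$. This identification respects all cuts but is not induced by an isometry, and the main point is that it is unitarily implementable. The Hadamard expansion controls the correlations between different generators, and an argument based on purity disposes of those within a single generator.

Our hypotheses parallel those under which Fu, Koeller and Marolf \cite{FKM} argued that the QNEC is independent of the renormalisation scheme, including the bound on the dimension. We treat free scalar fields only, and we do not define the entanglement entropy separately. We leave open the shear-free hypersurfaces that are not admissible.

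\section{Entropy and reference states}
This section contains the abstract part of the argument.

\subsection{Standard subspaces and modular tunnels}
We follow \cite{CLRR,CLR} for standard subspaces and \cite{OP} for relative entropy. Hilbert spaces are separable and scalar products are linear in the second variable. For a closed real subspace $H\subset\cH$, we write $H'$ for its symplectic complement and $\cR(H)$ for the algebra generated on Fock space by the Weyl unitaries $W(\phi)$, $\phi\in H$. The vacuum vector $\xi$ satisfies $(\xi,W(\phi)\xi)=e^{-\|\phi\|^2/2}$. The map $H\mapsto\cR(H)$ takes complements to commutants and preserves intersections \cite{Ar}. We call $H$ factorial if $H\cap H'=0$.

The entropy $S^H_\phi$ is the vacuum relative entropy of the coherent state $W(\phi)\xi$ on $\cR(H)$. It is a quadratic form in $\phi$, increases with $H$, and is additive under direct sums and integrals \cite{CLR,MTW}.

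The one-particle space of the $U(1)$ current is $L^2(\bR_+,p\,dp)$. Its elements are real functions $k(u)$ modulo constants, with $\Im(k,k')=\int k\,\partial_uk'\,du$. The subspaces $H_\lambda=\{k:\partial_uk=0\text{ for }u<\lambda\}$ form the Schr\"odinger half-sided modular inclusion. With this normalisation, \cite[Sect.~2.4]{CLRR} gives for every vector $k$
\begin{equation}\label{U1}
S^{H_\lambda}_k=2\pi\int_\lambda^\infty(u-\lambda)(\partial_uk)^2du\,.
\end{equation}

Let $\cR$ be a von Neumann algebra with a cyclic and separating unit vector, inducing a state $\omega$. Let $U$ be a one-parameter unitary group with positive generator that fixes this vector. Suppose that $\cR_\lambda=U(\lambda)\cR U(-\lambda)$ is contained in $\cR$ for $\lambda\geq0$. We then call $(\cR_\lambda)$ a \emph{modular tunnel} for $\omega$. Every half-sided modular inclusion has the form $\cR_1\subset\cR_0$, and $\Delta_{\cR_\lambda}^{-is}$ represents the dilation by $e^{2\pi s}$ about $\lambda$ in a representation of the $ax+b$ group \cite{Wi,AZ}.

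\begin{theorem}[{\cite[Thm.~1]{F}}]\label{Fa}
For a modular tunnel and any normal state $\varphi$, the function $\lambda\mapsto S^{\cR_\lambda}(\varphi\|\omega)\in[0,\infty]$ is convex.
\end{theorem}
The same holds for the commutants $\cR_\lambda'$, by applying the modular conjugation.

\subsection{Changing the reference state}
\begin{proposition}\label{affine}
Let $(\cR_\lambda)$ be a modular tunnel for $\omega$, and $\tilde\omega$ a faithful normal state of $\cR_0$ with $(D\tilde\omega:D\omega)_{-s}\in\cR_1$ for $s\geq0$. If $\varphi$ has finite entropy on $\cR_0$ relative to both states, then
\[
\delta(\lambda)=S^{\cR_\lambda}(\varphi\|\tilde\omega)-S^{\cR_\lambda}(\varphi\|\omega)
\]
is affine on $[0,1]$.
\end{proposition}
\begin{proof}
Let $\alpha^\lambda_s$ and $w^\lambda_s$ be the modular automorphism of $\omega$ and the cocycle $(D\tilde\omega:D\omega)$ on $\cR_\lambda$, both at time $-s$. The balanced state $\frac12(\omega\oplus\tilde\omega)$ on $\cR_0\otimes M_2$ has modular automorphisms $\operatorname{Ad}(1\oplus w^0_s)\circ(\alpha^0_s\otimes\mathrm{id})$. For $s\geq0$ these map $\cR_{e^{-2\pi s}}\otimes M_2$ onto $\cR_1\otimes M_2$. The cyclic subspace of $\cR_1\otimes M_2$ is thus invariant for $s\geq0$, hence for all $s$ by analyticity, hence is the whole space. So $\cR_\lambda\otimes M_2$, $0\leq\lambda\leq1$, is part of a modular tunnel.

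A dilation about $\lambda$ is a product of dilations about $0$ and $1$. Applying this to an off-diagonal matrix unit gives
\begin{equation}\label{coc}
w^\lambda_s=w^1_{s_1}\alpha^1_{s_1}(w^0_{s_0})\,,\qquad s_0+s_1=s\,,\quad e^{2\pi s_1}-1=\lambda(e^{2\pi s}-1)\,.
\end{equation}

Let $\Phi$ be the GNS vector of $\varphi|_{\cR_\lambda}$. Say that a family of unitaries $x_s$ has slope $c\in\bR$ if $(\Phi,x_s\Phi)=1+ics+o(s)$ as $s\downarrow0$. Then $x_s\Phi-\Phi$ and $x_s^*\Phi-\Phi$ are $o(\sqrt s)$, so slopes add under products. Let $\Delta,\tilde\Delta$ be the relative modular operators of $\omega,\tilde\omega$ with respect to $\Phi$. Finiteness of the entropy means that $\log\Delta$ has a finite first absolute moment in $\Phi$. So $\Delta^{-is}$ has slope $S^{\cR_\lambda}(\varphi\|\omega)$, and similarly for $\tilde\Delta$. Therefore $w^\lambda_s=\tilde\Delta^{-is}\Delta^{is}$ has slope $\delta(\lambda)$, and $\alpha^1_{s_1}$ preserves the slopes of families in $\cR_1$. Since $s_1=\lambda s+O(s^2)$, equation \eqref{coc} gives $\delta(\lambda)=\lambda\delta(1)+(1-\lambda)\delta(0)$.
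\end{proof}

\subsection{Finite entropy for quasi-free states}
Operators here are real linear, and symmetry refers to $\Re(\cdot,\cdot)$. If $T$ is symmetric and $1+T$ is positive and invertible, the covariance $\Re(\cdot,(1+T)\cdot)$ defines a pure quasi-free state exactly when
\begin{equation}\label{pure}
(1+T)\,i\,(1+T)=i\,.
\end{equation}

\begin{lemma}\label{finite}
Let $H$ be standard, $M=1+|\log\Delta_H|$, and $H_1\subset H$ closed and factorial. Let $T,Z$ be bounded and symmetric, with $T$ obeying \eqref{pure}, $TM$ Hilbert--Schmidt and $MZM$ of trace class. A normal quasi-free state $\varphi$ of $\cR(H_1)$ with covariance $\mu'=\Re(\cdot,(1+T+Z)\cdot)$ has finite vacuum relative entropy.
\end{lemma}
\begin{proof}
Write $(\cdot,\cdot)=\mu+i\sigma$. On $H_1$ the form $\mu'-\mu$ is compact, and $\mu'$ has no kernel because it dominates $\sigma$. So $\mu'\geq c\mu$ there, with $c>0$. By martingale convergence, it suffices to bound the entropy uniformly on the algebras $\cR(L)$, with $L\subset H_1$ finite-dimensional and symplectic.

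By Williamson's normal form, the von Neumann entropy of a covariance $\mu$ on $L$ is $\frac14\int_{-1}^1\log\det(\mu+i\tau\sigma)\,d\tau$ plus a constant. The logarithm of a faithful quasi-free density matrix is quadratic in the fields. So the relative entropy is minus the first order Taylor remainder of this function:
\begin{equation}\label{gauss}
S^{\cR(L)}=\frac14\int_{-1}^1\sum_j\big(x_j-\log(1+x_j)\big)\,d\tau\,,
\end{equation}
where the $x_j$ are the eigenvalues of $\mu'-\mu$ relative to $\mu+i\tau\sigma$ on the complexification of $L$. We have $1+x_j\geq c(1-|\tau|)/2$. Hence the $j$-th term is at most $C\ell(\tau)\min(x_j^2,|x_j|)$, with $\ell(\tau)=1-\log(1-|\tau|)$.

Complexify the real Hilbert space $(\cH,\mu)$. Then $\mu+i\tau\sigma$ is given by $1+\tau D$, where $D=\Pi_+-\Pi_-$ is a self-adjoint unitary. Let $E$ be the projection given by $H$, and $A=E(1+\tau D)E$. Recall that $|EDE|=\tanh(\frac12|\log\Delta_H|)E$. Thus $A^{-1}\leq b_\tau$ on the range of $E$, where
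\[
b_\tau=\big(1-|\tau|\tanh\tfrac12|\log\Delta_H|\big)^{-1},\qquad\int_{-1}^1\ell(\tau)\,b_\tau\,d\tau\leq CM^2\,.
\]
Both $b_\tau$ and $M$ commute with $E$ and $D$. By \eqref{pure}, $T+DTD=-DTDT$. So $T+Z=T_o+Z_1$, where $T_o=\Pi_+T\Pi_-+\Pi_-T\Pi_+$ and $MZ_1M$ is of trace class. Since $A\geq E\Pi_\pm E$ for $\pm\tau\geq0$,
\[
\|A^{-1/2}ET_oEA^{-1/2}\|_2\leq2\|Tb_\tau^{1/2}\|_2\,,\qquad\|A^{-1/2}EZ_1EA^{-1/2}\|_1\leq\|b_\tau^{1/2}Z_1b_\tau^{1/2}\|_1\,.
\]
Each $x_j$ is a sum $x_j'+x_j''$ of diagonal entries of these two operators in an orthonormal system, and $\min(x_j^2,|x_j|)\leq4x_j'^2+2|x_j''|$. Integrating in $\tau$ bounds \eqref{gauss} by $C(\|TM\|_2^2+\|MZ_1M\|_1)$.
\end{proof}

\subsection{Entropy convexity in a scaling limit}
Let $H_\lambda\subset\cH$ be decreasing closed real subspaces and $L_\lambda\subset\cL$ decreasing standard subspaces, $0\leq\lambda\leq1$. We call $(L_\lambda)$ a \emph{scaling limit} of $(H_\lambda)$ if each $k\in\cL$ is assigned a weakly null sequence $k_m\in\cH$ such that $(k_m,k'_m)\to(k,k')$ and
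\[
\operatorname{dist}(k_m,H_\lambda)\to0\ \text{ if }k\in L_\lambda\,,\qquad\operatorname{dist}(k_m,H'_\lambda)\to0\ \text{ if }k\in L'_\lambda\,.
\]

\begin{proposition}\label{limit}
Let $\omega$ be any normal state of $\cR(H_0)$. Suppose that $S^{\cR(H_\lambda)}(\varphi\|\omega)$ is convex in $\lambda$ for every state $\varphi$ dominated by a multiple of $\omega$. Then, in any scaling limit, $S^{L_\lambda}_k$ is convex whenever $S^{L_0}_k<\infty$.
\end{proposition}
\begin{proof}
For unit vectors $\Phi,\Omega$ and a von Neumann algebra $\cR$, put
\[
F(\tau)=\inf_{x\in\cR}\big(\|\Phi-x\Phi\|^2+\tau^{-1}\|x^*\Omega\|^2\big),\quad G(\tau)=\inf_{z\in\cR'}\big(\|\Phi-z\Omega\|^2+\tau\|z^*\Phi\|^2\big).
\]
These are the squared distances of $(\Phi,0)$ from the real orthogonal subspaces $\{(x\Phi,\tau^{-1/2}x^*\Omega)\}$ and $\{(z\Omega,-\tau^{1/2}z^*\Phi)\}$. Hence $F+G\geq1$. Equality holds if $\Omega$ is cyclic and separating, because the relative Tomita operators of $\cR$ and $\cR'$ are then adjoint to each other \cite{AM}. Kosaki's formula \cite{Ko} for the relative entropy of the two vector states reads
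\begin{equation}\label{kos}
S=\int_0^\infty\Big(\frac1{1+\tau}-F(\tau)\Big)\frac{d\tau}\tau\,.
\end{equation}
If $\Phi=z\Omega$ with $z\in\cR'$, the integrand is controlled by
\begin{equation}\label{dom}
1-\tau\|z^*z\Omega\|^2\leq F(\tau)\leq\min(1,\tau^{-1})\,.
\end{equation}

After amplification, $\omega$ is induced by a vector $\Omega$. Let $z$ be a linear combination of Weyl unitaries over $L'_0$ with $\|z\xi\|=1$. Replace each $W(k)$ in it by the Weyl unitary of the projection of $k_m$ onto $H'_0$. After normalising, we get a bounded sequence $z_m\in\cR(H_0)'$ with $\|z_m\Omega\|=1$. Weyl polynomials over $L_\lambda$ and $L'_\lambda$ lift in the same way.

Since $W(k_m)\to e^{-\|k\|^2/2}$ weakly, the expectations in $\Omega$ of products of lifted polynomials converge to the corresponding expectations in $\xi$. Using the lifts as trial operators, we get $\limsup F_m\leq F$ and $\limsup G_m\leq G$. Here $F_m,G_m$ refer to $(z_m\Omega,\Omega,\cR(H_\lambda))$ and $F,G$ to $(z\xi,\xi,\cR(L_\lambda))$. As $F_m+G_m\geq1=F+G$, it follows that $F_m\to F$. By \eqref{kos} and \eqref{dom} the entropies converge, so that of $z\xi$ is convex.

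Now let $k=k_1+ik_2$ with $k_1,k_2\in L'_0$, and write $W(sk_2)=e^{isB}$. On $\cR(L_0)$, the coherent state of $k$ is induced by a multiple of $e^{-B}\xi$. Approximate $e^{-B}$ by trigonometric polynomials of $B$ in the Gaussian $L^4$ norm. Both $F$ and $G$ are upper semicontinuous in $\Phi$ and their sum is $1$, so they are continuous. By \eqref{dom} the entropies converge again, and $S^{L_\lambda}_k$ is convex.

For general $k$, its spectral truncations $k^R$ to $|\log\Delta_{L_0}|\leq R$ lie in $L'_0+iL'_0$, and $S^{L_\lambda}_{k-k^R}\leq S^{L_0}_{k-k^R}\to0$.
\end{proof}

\section{Relative entropy and null hypersurfaces}
From now on $(\cM,g)$ is a globally hyperbolic spacetime of dimension $n+2\geq3$.

\subsection{Null cylinders and cuts}
Let $X$ be a compact, connected, oriented $(n+1)$-manifold, with interior $X^\circ$ and non-empty connected boundary $\Sigma$.

\begin{definition}
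A \emph{null cylinder} is an embedding of $I\times X$ in $\cM$, with $I\supset[0,1]$ an open interval, such that:

$(i)$ the slices $\{t\}\times X$ are spacelike and acausal, and $t$ increases to the future;

$(ii)$ $\cN=I\times\Sigma$ is null, its generators are the $t$-lines, and $I\times X^\circ$ lies on its past side.
\end{definition}
Any copy of $X$ in a spacelike Cauchy surface is a slice of a null cylinder. Everything below also holds with the time orientation reversed.

A \emph{cut} is a smooth section of $[0,1)\times\Sigma\to\Sigma$. We associate with a cut $\Sigma_f$ the region
\[
\cO_f=\cO\setminus J^-(\Sigma_f)\,,\qquad\cO=(0,1)\times X^\circ\,.
\]
A past-directed causal curve can leave $\cO$ only through the acausal slice $t=0$, so these regions are causally convex.

Let $\gamma_t$ be the metrics induced on $\Sigma$. By a conformal change of $g$ we make their area element $dA$ independent of $t$, and \emph{we always work in such a frame}. Let $u$ be an affine parameter of the generators in this frame. It is unique up to an affine map on each generator, and is an affine parameter of the original metric if $\cN$ has zero expansion. We write cuts as graphs $u=f(y)$.

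The hypersurface $\cN$ is shear-free exactly when $\gamma_t=\gamma$ is constant, that is, when $\cN$ is totally geodesic in our frame. In that case $\nabla_Y\partial_u=\varpi(Y)\partial_u$ for $Y\in T\cN$, where $\varpi$ is a one-form on $\cN$ with $\varpi(\partial_u)=0$. It follows that \cite{ABL}
\begin{equation}\label{curv}
R(Y,Y')\partial_u=d\varpi(Y,Y')\partial_u\,,\qquad\Ric(\partial_u,Y)=d\varpi(\partial_u,Y)\,,\qquad Y,Y'\in T\cN\,.
\end{equation}

\begin{definition}
$\cN$ is \emph{admissible} if $n=1$, or if $n\in\{2,3\}$, $\cN$ is shear-free and $\Ric(\partial_u,Y)=0$ for all $Y\in T\cN$.
\end{definition}
For $n=1$ there is no shear. For $n\geq2$, by \eqref{curv}, the Ricci condition says that $\varpi$ is the pull-back of a one-form $\varpi_0$ on $\Sigma$. Equivalently, the Weyl tensor satisfies $C(\partial_u,\cdot,\cdot,\cdot)=0$ on $T\cN$. We put $\varpi_0=0$ if $n=1$.

\subsubsection{Examples of admissible hypersurfaces}
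Here the spacetime has dimension four or five.

\medskip\noindent
{\bf Non-expanding horizons.} Suppose that $\cN$ has zero expansion and that $\Ric(k,k)\geq0$ for all null $k$. The Raychaudhuri equation forces the shear and $\Ric(\partial_u,\partial_u)$ to vanish. So $\partial_u$ minimises $\Ric(k,k)$ on the null cone, which gives $\Ric(\partial_u,Y)=0$ for $Y\in T\cN$. Thus $\cN$ is admissible. Such a horizon may rotate, and in general there is no Killing field near it \cite{ABL}. The late horizon of a collapse to a Kerr black hole, extremal or not, is also of this kind.

\medskip\noindent
{\bf Spherical collapse.} A spherically symmetric metric with area radius $r$ is $r^2$ times the product of a two-dimensional metric and a round sphere. So every spherically symmetric null cylinder is admissible, whatever its expansion. Examples are the growing event horizon of a smooth Vaidya spacetime and the light cones of a cosmological spacetime, away from the vertex.

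\medskip\noindent
{\bf Conformally flat spacetimes.} Here admissible and shear-free are equivalent.

\subsection{The Klein--Gordon field and characteristic data}
Let $P=-\Box+m$, with $m$ any smooth real function. A conformal change $g\to\Omega^2g$, $\phi\to\Omega^{-n/2}\phi$ only changes $m$, so our choice of frame costs nothing. The symplectic form on real solutions is $\sigma(\phi,\chi)=\frac12\int(\phi\,\partial_\nu\chi-\chi\,\partial_\nu\phi)$, with $\nu$ the future normal of a Cauchy surface.

Let $\cR\supset\cR_f$ be the von Neumann algebras of $\cO\supset\cO_f$ in the representation of a quasi-free Hadamard state. They do not depend on that state \cite{V}. This holds in any dimension by the criterion of \cite{AY}, since two Hadamard covariances differ by a smooth, hence locally trace class, kernel.

Let $\cC$ be the double of $X$. A \emph{completion} is a spacetime $J\times\cC$, with $J$ an open interval, in which $dt$ is timelike and $J\times X$ satisfies condition $(ii)$. It is globally hyperbolic, and we again write $\cN$ for $J\times\Sigma$. By extending lapse, shift and spatial metric, we may embed a neighbourhood of $[0,1]\times X$ in a completion and compute the $\cR_f$ there.

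In a completion, let $\cE^s$ be the space of solutions with Cauchy data in the Sobolev space $\mathrm H^s\oplus\mathrm H^{s-1}$. The form $\sigma$ puts $\cE^s$ and $\cE^{1-s}$ in duality. Pure quasi-free Hadamard states exist \cite{FNW}. Their one-particle space is $\cH=\cE^{1/2}$, and on any smooth spacelike Cauchy surface their covariance is
\begin{equation}\label{symb}
\mu(\phi,\phi)=\tfrac12\int\big(\phi\,\Lambda\phi+\partial_\nu\phi\,\Lambda^{-1}\partial_\nu\phi\big)+\text{a compact form},\qquad\Lambda=(1-\nabla^2)^{1/2},
\end{equation}
by the pseudodifferential construction of Hadamard states \cite{Gb}.

Future-directed causal curves can leave $J\times X$ but cannot enter it. So the only causal curves joining two points of $\cN$ are the generators. Each cut is therefore acausal, and lies in a smooth spacelike Cauchy surface $\cC_f$: apply \cite{BS} to a thin spacelike collar. Put $X_f=\cC_f\cap(J\times X)$. By the time-slice property, $\cR_f=\cR(H_f)$, where $H_f$ is the closure of the smooth data compactly supported in $X_f^\circ$. We define $H_f$ in this way for all sections of $J\times\Sigma$. Likewise $H'_f$ is the closure of the smooth data supported outside $X_f$. The subspace $H_f$ is factorial, as $\cE^{1/2}$ has no non-zero data supported in $\Sigma_f$.

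For $t_-<t_+$ in $J$, consider the achronal Lipschitz Cauchy surface
\[
\cS=\cS_-\cup\cS_0\cup\cS_+\,,\quad\cS_-=\{t_-\}\times(\cC\setminus X^\circ)\,,\quad\cS_0=[t_-,t_+]\times\Sigma\,,\quad\cS_+=\{t_+\}\times X\,.
\]
By H\"ormander's theorem \cite{Ho}, taking data is an isomorphism
\begin{equation}\label{Hor}
\cE^1\to\mathrm H^1(\cS)\oplus L^2(\cS_+\cup\cS_-)\,,\qquad\phi\mapsto\big(\phi|_\cS,\partial_\nu\phi|_{\cS_\pm}\big)\,.
\end{equation}
By Stokes' theorem, $\sigma$ equals the integral $\sigma_\cS$ of the symplectic current over $\cS$. The part $\cS_0$ contributes $\frac12\int(\phi\,\partial_u\chi-\chi\,\partial_u\phi)\,du\,dA$.

\begin{lemma}\label{loc}
If $\Sigma_f$ lies in the interior of $\cS_0$, then $H_f$ is the closure of the solutions in $\cE^1$ whose data on $\cS$ are supported in $\cS_+\cup\{u>f\}$.
\end{lemma}
\begin{proof}
The causal shadow of a compact subset of $X_f^\circ$ meets $\cS$ only in that set. Conversely, the causal shadow of that set meets $\cC_f$ only in $X_f$. Finite energy data supported in $X_f$ are limits of smooth data supported in $X_f^\circ$.
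\end{proof}

For a test function $h$ in the interior of $\cS_0$, let $\iota h$ be the solution with data $(h,0)$. It is characterised by
\[
\sigma(\iota h,\chi)=\int_\cN h\,\partial_u\chi\,du\,dA\,.
\]
So the unitaries $W(\iota h)$ describe the derivative of the field along $\cN$. If $h$ is supported in $\cN_f=\{u>f,\ t<1\}$, then $W(\iota h)$ belongs to $\cR_f$ and does not depend on the completion.

\subsection{A stationary model}
Until Section \ref{sshear}, $\cN$ is admissible. We first build a Killing horizon with the same $\gamma$ and $\varpi_0$.

Choose a metric $\mathsf h$ on $X$ that equals $dr^2+\gamma$ in a collar of $\Sigma$. Extend $\varpi_0$ to $X$, constantly in the collar. Extend $r$ from a thinner collar $r<r_0$ to a function that is positive on $X^\circ$ and satisfies $r|\varpi_0|_{\mathsf h}<1$. On $\cW=\bR\times X^\circ$ put
\[
g_0=-r^2(d\tau+\varpi_0)^2+\mathsf h\,.
\]
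In the collar, with $u=re^\tau/\sqrt2$ and $v=-re^{-\tau}/\sqrt2$, this reads
\begin{equation}\label{model}
g_0=-2(du+u\varpi_0)(dv-v\varpi_0)+\gamma\,.
\end{equation}
Let $\cM_0$ be the union of $\{2|uv|<r_0^2\}\times\Sigma$, the wedge $\cW$, and a second wedge attached through the reflection $(u,v)\mapsto(-u,-v)$.

Along a causal curve of \eqref{model}, the functions $ue^{\int\varpi_0}$, $ve^{-\int\varpi_0}$ and $y$ describe a causal curve of $-2\,du\,dv+\gamma$. In the wedges, the $\mathsf h$-speed of a causal curve is at most $Cr|\dot\tau|$. Hence $\{\tau=0\}\cup\{u=v=0\}\cong\cC$ is a spacelike Cauchy surface. The Killing field $\zeta=\partial_\tau=u\partial_u-v\partial_v$ is complete, and timelike in the wedges. The horizon $v=0$ has metric $\gamma$ and one-form $\varpi_0$.

We take $P_0=-\Box+1$ and use G\'erard's theorem \cite[Thm.~1.1]{G}. It applies to a stationary bifurcate Killing horizon with a wedge reflection and a compact, connected, orientable bifurcation surface; its conditions at infinity are void here. It gives a pure quasi-free Hadamard state whose restriction to the two wedges is the double KMS state for $\zeta$ at inverse temperature $2\pi$. Let $\cH_0$ be its one-particle space. The subspace $H$ of $\cW$ is then standard, and $\Delta_H^{-is}$ is the Killing flow at time $2\pi s$.

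Flow $\cC$ along a transversal vector field that equals $\partial_u$ near $\Sigma$. This exhibits a neighbourhood of $\cC$ as a completion $(-4u_0,4u_0)\times\cC$, with $t=u$ on the horizon. We write $H^0_f$ for its subspaces, so $H^0_0=H$.

Let $\cK=L^2(\bR_+,p\,dp)\otimes L^2(\Sigma,dA)$ be the space with one current on each generator, and
\[
K_f=\{k\in\cK:\partial_uk=0\text{ for }u<f\}\,.
\]
This is the closure of the test functions supported in $u>f$. Elements of $\cK$ have no jumps, so $\partial_uk$ has no part concentrated on a cut. The next lemma is a form of the results of Kay and Wald \cite{KW}; see \cite{MTW} for null planes.

\begin{lemma}\label{dec}
There are a decomposition $\cH_0=\cK\oplus\cH_r$ and a factorial standard subspace $H_r\subset\cH_r$ such that $\iota h=h\oplus0$ for $h$ supported in $u>0$, and
\[
H^0_f=K_f\oplus H_r\,,\qquad0\leq f<u_0\,.
\]
\end{lemma}
\begin{proof}
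Using the Killing flow, $\iota$ is defined on all test functions in $u>0$ and takes values in $H$. It is symplectic and intertwines the modular groups of $K_0$ and $H$. By the KMS condition, the imaginary part of $s\mapsto(h,\Delta^{-is}h')$ determines this function when $1$ is not an eigenvalue of $\Delta$. Both subspaces are factorial, so $\iota$ preserves scalar products. It extends to a complex linear isometry of $\cK$ intertwining the modular groups and conjugations. Thus $H=K_0\oplus H_r$.

We have $K_f\subset H^0_f$ by Lemma \ref{loc}, since the forward Killing flow maps $H^0_f$ into itself. If $k\oplus\chi\in H^0_f$, then $\partial_uk=0$ for $u<0$ and for $0<u<f$, so $k\in K_f$. Hence $H^0_f$ is the direct sum of $K_f$ and a closed subspace of $H_r$. Finally, splitting data along $\cS_0$ with a cutoff in $u$ shows, by Lemma \ref{loc}, that $K_0+H^0_f$ is dense in $H$. So that subspace is $H_r$.
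\end{proof}

We now join the cylinder to the model. This is a deformation in the manner of \cite{FNW}, constrained to preserve the geometry of $\cN$.

\begin{lemma}\label{glue}
On $(-2,3)\times\cC$ there are two completion metrics $g$ and $g_0$ such that:

$(i)$ $g$ is the given metric near $[0,1]\times X$, and $g_0$ is induced by an embedding in $\cM_0$ that maps $\cN$ into $\{v=0,\ 0<u<u_0\}$;

$(ii)$ $g=g_0$ for $t<-1/2$ and for $t>3/2$;

$(iii)$ on $\cN$ they have the same $\gamma$, the same affine parameter $u$ and, if $n\geq2$, the same $\varpi$.
\end{lemma}
\begin{proof}
Extend $u$ from a neighbourhood of $[0,1]\times\Sigma$ in $\cN$ to $[-2,3]\times\cC$, with $\partial_tu>0$. Add a constant to make it positive, and multiply it by a small constant. Then $(t,x)\mapsto(u(t,x),x)$ embeds $(-2,3)\times\cC$ in $(0,u_0)\times\cC\subset\cM_0$. The slices are $C^1$-close to $\cC$, hence spacelike. This defines $g_0$.

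Write a metric with $dt$ timelike in terms of its lapse, shift and spatial metric. It is a completion inducing $\gamma$ on $\cN$ exactly when, along $\cN$, the spatial metric restricts to $\gamma$ and the shift is the lapse times the inward unit normal. So we may interpolate the lapses and spatial metrics by a partition of unity, and then choose the shift. This gives everything except the conditions on $\varpi$, which include $\varpi(\partial_u)=0$. In coordinates $(u,v,y)$ with $\cN=\{v=0\}$, and for a coordinate field $Y$ tangent to $\cN$,
\[
2\varpi(Y)\,g(\partial_u,\partial_v)=Yg(\partial_u,\partial_v)+\partial_ug(Y,\partial_v)-\partial_vg(Y,\partial_u)\,.
\]
Thus $\varpi$ can be prescribed in the transition regions by changing $\partial_vg(Y,\partial_u)$. This is done by a correction that vanishes on $\cN$ and is supported so close to $\cN$ that $dt$ stays timelike.
\end{proof}

We also interpolate $m$ so that $P=P_0$ in the two regions of $(ii)$. We fix $t_-=-1$, $t_+=2$, and a pure quasi-free Hadamard state for $(g,P)$, with one-particle space $\cH$ and covariance $\mu$.

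Let $\Theta$ send a solution of $P$ to the solution of $P_0$ with the same data on $\cS$. By \eqref{Hor} it is a symplectic isomorphism of the spaces $\cE^1$. By duality and interpolation it is an isomorphism $\cH\to\cH_0$. Lemmas \ref{loc} and \ref{dec} give
\begin{equation}\label{Theta}
\Theta\,\iota h=h\oplus0\,,\qquad\Theta H_f=K_f\oplus H_r\,.
\end{equation}
Define a bounded symmetric operator $T$ on $\cH_0$ by
\[
\mu(\Theta^{-1}\chi,\Theta^{-1}\chi')=\Re(\chi,(1+T)\chi')\,.
\]
It satisfies \eqref{pure}.

\subsection{Comparison of the two-point functions}
Let $w,w_0$ be the symmetric two-point functions of the two states, normalised so that $\mu(\phi,\chi)=(\sigma\otimes\sigma)(w,\phi\otimes\chi)$. Let $\mathcal Z\subset\cS_0\times\cS_0$ be the set of pairs on a common generator. The difference $F=w-w_0$ is smooth near $(\cS\times\cS)\setminus\mathcal Z$. Indeed, such a pair is either spacelike separated for both metrics, or lies in one of the two slabs where $P=P_0$.

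Near $\cN$ we use the coordinates of \eqref{model}. With $d$ the $\gamma$-distance between $y$ and $y'$, put
\[
\rho=(d^4+v^2+v'^2)^{1/4}\,.
\]
Consider a derivative of order $i$ in $(y,y')$, order $j$ in $(v,v')$, and any order in $(u,u')$. We say that a function has \emph{weight} $\kappa$ if each such derivative is $O(\rho^{\kappa-i-2j})$ on $\cS\times\cS$ near $\mathcal Z$. Derivatives in $v$, or $v'$, are taken only when the corresponding point lies in $\cS_\pm$.

\begin{lemma}\label{weight}
$F$ has weight $(1-n)/2$.
\end{lemma}
\begin{proof}
Take either metric and two points of $\cS_0$ with $d$ small. As $\cN$ is totally geodesic, they are joined by a geodesic $c:[0,1]\to\cN$. It projects to a $\gamma$-geodesic, and its $u$-component obeys
\begin{equation}\label{geo}
\ddot u+2\varpi(\dot y)\dot u=O(d^2)\,.
\end{equation}

We first compute the van Vleck determinant $\Delta_{\rm vV}$, the inverse Jacobian of the exponential map. The flag $\bR\partial_u\subset T\cN\subset T\cM$ is parallel along $c$. By \eqref{curv} and the symmetries of the curvature, the Jacobi operator $R(\cdot,\dot c)\dot c$ preserves it. Its middle diagonal block is the Jacobi operator of $\gamma$. Its two outer blocks are equal and vanish when $d=0$. So all three blocks are $O(d)$. The Jacobian is the product of their contributions, whence
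\[
\Delta_{\rm vV}=1+\int_0^1s(1-s)\Ric(\dot c,\dot c)\,ds+O(d^2)\,.
\]
This is $1+O(d^2)$ if $n\geq2$, by admissibility, and $1+O(d)$ if $n=1$.

In particular there are no conjugate points on the generators. So the squared geodesic distance $\Gamma$ and the Hadamard coefficients are defined near all of $\mathcal Z$. The two-point function minus a high truncation of its Hadamard series is as regular as we wish near the diagonal, and solves the field equation up to an equally regular term. Its singularities near $\mathcal Z$ lie on null geodesics close to the generators \cite{Ra}. By propagation of singularities, it is that regular near $\mathcal Z$. Thus, where $\Gamma>0$,
\begin{equation}\label{Had}
w=A\,\Gamma^{-n/2}+B\log\Gamma+C\,,\qquad A=c_n\Delta_{\rm vV}^{1/2}+O(\Gamma)\,.
\end{equation}
Here $A,B,C$ have any prescribed finite smoothness, and $B=0$ for odd $n$. The same holds for $w_0$.

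We now compare $\Gamma$ and $\Gamma_0$. On $\cS_0\times\cS_0$ both equal $d^2$. Suppose that a point lies in $\cS_\pm$. If the other lies in the same slab, then $F$ is smooth. So we may assume that $|u-u'|$ is bounded below. At $v=v'=0$ we have $\partial_v\Gamma=-2g(\dot c(0),\partial_v)$, and $g=g_0$ near $\cS_\pm$. At $d=0$ this derivative is $-2(u-u')$. Since $v\leq0$ on $\cS_+$ and $v\geq0$ on $\cS_-$, both $\Gamma$ and $\Gamma_0$ are comparable to $\rho^2$. By \eqref{geo}, the vectors $\dot c(0)$ of the two metrics differ by $O(d^2)$ if $n\geq2$, and by $O(d)$ if $n=1$. The same remarks apply to $\partial_{v'}\Gamma$.

For $n\geq2$, Taylor's formula now shows that $\Gamma-\Gamma_0$ has weight $4$ and $A-A_0$ has weight $2$. For $n=1$ the weights are $3$ and $1$. So $A\Gamma^{-n/2}-A_0\Gamma_0^{-n/2}$ has weight $0,0,-1$ for $n=1,2,3$ respectively. The logarithms occur only for $n=2$ and have weight $-1/2$.
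\end{proof}

Let $G$ be a smooth function near $\cS$ and $\chi$ a smooth solution of $P_0$. Apply Cartan's formula for the Killing field $\zeta$ to their symplectic current. Since $\zeta$ is tangent to $\cS_0$, we obtain
\begin{equation}\label{boost}
\sigma_\cS(G,\zeta\chi)=-\sigma_\cS(\zeta G,\chi)+\int_{\cS_+\cup\cS_-}\beta\,\chi\,P_0G\,,
\end{equation}
with $\beta$ a fixed smooth density. Smooth solutions are a core for $\log\Delta_H$. So the solution of $P_0$ with the data of $G$ lies in the domain of $M=1+|\log\Delta_H|$, with graph norm controlled by the $C^2$ norm of $G$. A smooth kernel is a rapidly convergent sum of tensor products. Hence:
\begin{equation}\label{smooth}
\text{a smooth kernel defines, through }\sigma_\cS\otimes\sigma_\cS\text{, an operator }Z\text{ with }\|MZM\|_1<\infty\,.
\end{equation}

\begin{lemma}\label{HS}
There is a symmetric operator $T_1$ on $\cH_0$, with $T_1M$ Hilbert--Schmidt, such that
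\[
\Re(\chi,T_1\chi')=(\sigma_\cS\otimes\sigma_\cS)(F,\chi\otimes\chi')
\]
whenever the product of the supports of the data of $\chi,\chi'\in\cE^1$ is disjoint from $\mathcal Z$.
\end{lemma}
\begin{proof}
By a dyadic partition in $\rho$, write $F$ as a smooth kernel plus $\sum_\eps F_\eps$. Here $\eps$ runs over the small powers of $1/2$, and $F_\eps$ is supported in $\eps/2\leq\rho\leq2\eps$. The smooth kernel is covered by \eqref{smooth}.

For data $(G,G')$ on $\cS$ that are supported near $\cN$, in $|v|\leq4\eps^2$, define a Hilbert norm by
\[
|(G,G')|_\eps^2=\int_{\cS_0}\big(G^2+(\partial_uG)^2\big)+\int_{\cS_+\cup\cS_-}\big(\eps^{-2}G^2+\eps^2|\nabla G|^2+\eps^2G'^2\big)\,.
\]
We claim that, for $1/2<s<1$ and uniformly in $\eps$,
\begin{equation}\label{trace}
|\sigma_\cS((G,G'),\chi)|\leq C_s\,|(G,G')|_\eps\,\|\chi\|_{\cE^s}\,.
\end{equation}
On $\cS_0$, integrate by parts in $u$. The trace theorem bounds $\chi$ in $L^2$ on every cut $t=\mathrm{const}$, including the two corners. On $\cS_\pm$, the trace theorem bounds the $L^2$ norm of $\chi$ on $|v|\leq4\eps^2$ by $C\eps\|\chi\|_{\cE^s}$, which controls $\int\chi G'$. For $\int G\,\partial_\nu\chi$, extension by zero is bounded on $\mathrm H^{1-s}$ because $1-s<1/2$, and $\|G\|^2_{\mathrm H^{1/2}}\leq C\|G\|_{L^2}\|G\|_{\mathrm H^1}$. This proves \eqref{trace}.

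The set $d\leq2\eps$ has measure $O(\eps^n)$. By Lemma \ref{weight}, the norm of $F_\eps$ in the tensor square of $|\cdot|_\eps$ is therefore
\[
O\big(\eps^{(1-n)/2}\eps^{n/2}\big)=O(\eps^{1/2})\,.
\]
By \eqref{trace}, the form defined by $F_\eps$ has Hilbert--Schmidt norm $O(\eps^{1/2})$ on $\cE^s$. On $\cE^0$, by \eqref{Hor} and duality, that norm is bounded by a fixed power of $1/\eps$. Taking $s$ close to $1/2$ and interpolating, we get $O(\eps^{1/4})$ on $\cE^{1/2}$. The sum over $\eps$ converges and defines a Hilbert--Schmidt operator $T_1$.

Finally, replace $\chi$ by $\zeta\chi$ and use \eqref{boost}. The field $\zeta=u\partial_u-v\partial_v$ preserves weights. The operator $P_0$ lowers them by at most $2$, since $g_0^{vv}$ and $g_0^{vy}$ vanish at $v=0$. So $P_0F_\eps$ obeys the same bound as $\partial_\nu F_\eps$, and enters in the same way. The estimate above then shows that $T_1\zeta$ is Hilbert--Schmidt, and hence so is $T_1M$.
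\end{proof}

The operator $T$ might still contain a term proportional to $\delta(y,y')$, which would not be compact. Purity excludes it.

\begin{proposition}\label{key}
$T=T_1$. In particular, $TM$ is Hilbert--Schmidt.
\end{proposition}
\begin{proof}
Put $T_2=T-T_1$. Consider solutions whose data are smooth and supported in the interior of one of $\cS_+,\cS_-,\cS_0$. For two of them, the form of $T$ is given by the kernel $F$ as long as the product of the supports misses $\mathcal Z$. So the form of $T_2$ vanishes on every such pair, unless both lie on $\cS_0$ and their supports have overlapping projections to $\Sigma$.

Let $f_\pm$ be the two corner cuts. By Lemma \ref{dec}, the data on $\cS_+$ and on $\cS_-$ have closures $K_{f_+}\oplus H_r$ and $K'_{f_-}\oplus H'_r$. Together with the test functions on $\cS_0$ they span a dense subspace. Thus $T_2$ vanishes on $K_{f_+}$, on $K'_{f_-}$ and on $\cH_r$.

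The same density holds in $1_A\cK$ for every open $A\subset\Sigma$. Hence $1_BT_21_A=0$ for disjoint open sets $A,B$. It follows that $T_2$, as an operator on $\cK$, commutes with the real algebra $L^\infty(\Sigma)$.

Let $E$ be the real projection onto $K_{f_+}$. Then $TE=T_1E$ is compact. By \eqref{pure},
\[
TiE=-(1+T)\,i\,TE
\]
is compact, and so is $T_2iE$. But a compact operator commuting with the diffuse algebra $L^\infty(\Sigma)$ is zero. So $T_2$ vanishes on $K_{f_+}+iK_{f_+}$, which is dense in $\cK$.
\end{proof}

\subsection{Entropy on an admissible hypersurface}
\begin{definition}
A \emph{horizon vacuum} is a faithful normal state $\omega$ of $\cR$ such that, for every cut $f$, the modular group of $\omega|_{\cR_f}$ satisfies
\[
\Delta^{-is}W(\iota h)\Delta^{is}=W(\iota h_s)\,,\qquad h_s(u,y)=h\big(f+e^{-2\pi s}(u-f),y\big)\,,
\]
whenever $s\geq0$ and $h,h_s\in C_0^\infty(\cN_f)$.
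\end{definition}

For a smooth solution $\phi$, we write $\varphi_\phi$ for the state obtained from $\varphi$ by shifting the field by $\phi$.

\begin{theorem}\label{main}
Let $\cN$ be admissible. There is a quasi-free horizon vacuum $\omega$ with the following properties. Let $f$ and $f+q$ be cuts with $q\geq0$, and put
\[
S_\varphi(\lambda)=S^{\cR_{f+\lambda q}}(\varphi\|\omega)\,,\qquad0\leq\lambda\leq1\,.
\]
\begin{itemize}
\item[(i)] The algebras $\cR_{f+\lambda q}$ are part of a modular tunnel for $\omega$. The function $S_\varphi$ is convex for every normal state $\varphi$.
\item[(ii)] If $\varphi$ is a quasi-free Hadamard state on $\cM$, or $\varphi=\omega$, then $S_\varphi$ and $S_{\varphi_\phi}$ are finite, and
\[
\frac{d^2}{d\lambda^2}\big(S_{\varphi_\phi}-S_\varphi\big)=2\pi\int_{u=f+\lambda q}q^2(\partial_u\phi)^2\,dA\,.
\]
\item[(iii)] Let $\tilde\omega$ be any other horizon vacuum. If $\varphi$ has finite entropy on $\cR_f$ relative to $\omega$ and $\tilde\omega$, then replacing $\omega$ by $\tilde\omega$ changes $S_\varphi$ by an affine function.
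\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{key} and Shale's theorem \cite{Sh}, the map $W(\phi)\mapsto W(\Theta\phi)$ is implemented by a unitary between the two Fock spaces. By \eqref{Theta}, it carries $\cR_f$ onto $\cR(K_f\oplus H_r)$ for all cuts at once. Let $\omega$ be the pull-back of the model vacuum. The modular group of $K_f$ acts on each generator by the dilations about $f(y)$, so $\omega$ is a horizon vacuum.

$(i)$ The group $e^{i\lambda q(y)p}\oplus1$ has positive generator and maps $K_f\oplus H_r$ onto $K_{f+\lambda q}\oplus H_r$. Its second quantisation defines the tunnel, and Theorem \ref{Fa} applies.

$(ii)$ Near the slice $\{0\}\times X$ the completion has the same geometry as $\cM$, and this slice is acausal in both. So the covariance of a Hadamard state $\varphi$ differs from $\mu$, on data in $X$, by a kernel that is smooth up to the boundary. Extend it to a smooth symmetric bisolution. After transport by $\Theta$, the covariance of $\varphi$ is $\Re(\cdot,(1+T+Z)\cdot)$ with $Z$ as in \eqref{smooth}. Proposition \ref{key} and Lemma \ref{finite} give $S_\varphi<\infty$.

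On finite-dimensional symplectic subspaces, a shift of a centred state adds $S^L_\phi$ to the relative entropy, because the logarithm of the reference density matrix is quadratic. Extend the data of $\phi$ smoothly to $\cC$ and write $\Theta\phi=k\oplus\chi$. By martingale convergence and \eqref{U1},
\[
S_{\varphi_\phi}(\lambda)-S_\varphi(\lambda)=S^{H_r}_\chi+2\pi\int_{u>f+\lambda q}(u-f-\lambda q)(\partial_uk)^2\,du\,dA\,.
\]
This is finite, since $\Theta\phi$ lies in the domain of $\log\Delta_H$ by \eqref{boost}. On $\cS_0$ we have $\partial_uk=\partial_u\phi$, and the formula follows.

$(iii)$ For $s\geq0$, the cocycle $(D\tilde\omega:D\omega)_{-s}$ on $\cR_f$ commutes with all $W(\iota h_s)$ in the definition. These are all the $W(\iota h)$ with $h\in C_0^\infty(\cN_f)$. A vector of $K_f$ that is symplectically orthogonal to these $h$ lies in $K_{f+q}$. So the cocycle belongs to $\cR_{f+q}$, and Proposition \ref{affine} applies.
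\end{proof}

For a black hole formed by collapse, the compact region is the interior. The exterior is described by the commutants.

\begin{corollary}
In the Hilbert space of any quasi-free Hadamard state on $\cM$, the state $\omega$ is induced by a vector that is cyclic and separating for all $\cR_f$. Relative to this vector, the entropy of every normal state on $\cR'_{f+\lambda q}$ is convex in $\lambda$.
\end{corollary}
\begin{proof}
The factor $\cR$ has the type III factor $\cR(K_0)$ as a tensor factor, so it is of type III. Its normal representations on separable Hilbert spaces are then all unitarily equivalent. Transport the tunnels and apply Theorem \ref{Fa} to the commutants.
\end{proof}

\subsection{Entropy and shear}\label{sshear}
Now $\cN$ is the boundary of any null cylinder, in any dimension. We use Penrose's plane wave scaling \cite{Pe} about a generator.

\begin{theorem}\label{shear}
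Let $f$ and $f+q$ be cuts with $q>0$, and $\omega$ any normal state of $\cR_f$. Suppose that $S^{\cR_{f+\lambda q}}(\varphi\|\omega)$ is convex on $[0,1]$ for every state $\varphi$ dominated by a multiple of $\omega$. Then $\cN$ is shear-free between the two cuts.
\end{theorem}
\begin{proof}
We work in a completion. Replacing $u$ by $(u-f)/q$, the cuts become $u=\lambda$. Fix a generator. Choose coordinates $(u,v,y)$ near it, with $y=0$ on it, and with $v=0$, $dv=-g(\partial_u,\cdot)$ and $dA=dy$ on $\cN$. Then $g^{uv}+1$, $g^{vy}$ and $|\det g|-1$ are $O(v)$. Also $g^{vv}=O(v^2)$, because $u$ is affine. On Schwartz functions of $\bar v=v/\eps^2$ and $\bar y=y/\eps$ we therefore have
\begin{equation}\label{Pen}
\eps^2P=2\partial_u\partial_{\bar v}-\gamma^{ij}(u)\partial_{\bar y^i}\partial_{\bar y^j}+O(\eps)\,,
\end{equation}
with $\gamma^{ij}(u)$ evaluated at $y=0$.

Let $\cL=L^2(\bR_+\times\bR^n,p\,dp\,d\eta)$ be the space of a current in $\bar v$ with transverse momentum $\eta$. Let $L$ be its subspace for $\bar v<0$. The limit equation in \eqref{Pen} has the unitary propagator
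\[
V_\lambda=e^{-iQ_\lambda(\eta)/2p}\,,\qquad Q_\lambda(\eta)=\int_0^\lambda\gamma^{ij}(u)\eta_i\eta_j\,du\,.
\]
We claim that $L_\lambda=V_\lambda^{-1}L$ is a scaling limit of $H_\lambda$.

Let $a$ be a real Schwartz function and $\vartheta(v,y)$ a fixed cutoff, equal to $1$ near the origin. Let $I^\eps_\lambda a$ be the solution that equals $\eps^{-n/2}\vartheta\,a(v/\eps^2,y/\eps)$ on $\cC_\lambda$ and whose $u$-derivative vanishes there. Its norm is $O(\eps^{-1})$ in $\cE^1$ and $O(\eps)$ in $\cE^0$, so it tends weakly to zero in $\cH$. Its frequencies concentrate along $dv$. As $dv$ is null, $\partial_\nu v$ equals the length of $dv$ on $\cC_\lambda$ at the origin. So \eqref{symb} and the formula for $\sigma$ give
\begin{equation}\label{iso}
(I^\eps_\lambda a,I^\eps_\lambda a')\to\int a\,|\partial_{\bar v}|\,a'+i\int a\,\partial_{\bar v}a'=(a,a')_\cL\,.
\end{equation}

Suppose next that the Fourier transform of $a$ has compact support in $p\neq0$. By \eqref{Pen}, the function $\eps^{-n/2}\vartheta\,(V_ua)(v/\eps^2,y/\eps)$ solves the field equation up to an error that is $O(1)$ in $L^2$. By the energy inequality, $I^\eps_0a-I^\eps_\lambda V_\lambda a$ is $O(1)$ in $\cE^1$. It is $O(\eps)$ in $\cE^0$, hence $O(\eps^{1/2})$ in $\cH$.

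By \eqref{iso} and a diagonal argument, $a\mapsto(I_0^{1/m}a)_m$ extends to all of $\cL$. For a test function $b$, the sequence assigned to $V_\lambda^{-1}b$ is asymptotic to $I^{1/m}_\lambda b$. This lies in $H_\lambda$ if $b$ is supported in $\bar v<0$, and in $H'_\lambda$ if $b$ is supported in $\bar v>0$. The claim follows.

In one dimension, the unitaries $e^{ia/2p}$, $a\in\bR$, have positive generator. With the modular group and conjugation of the half-line $\bar v<0$ they generate the Schr\"odinger representation, so they move that subspace through a Schr\"odinger tunnel. The functions $Q_\lambda$ are even in $\eta$. After a cosine and sine transform in $\bar y$, the subspace $L_\lambda$ is thus a direct integral of Schr\"odinger subspaces with parameters $Q_\lambda(\eta)$.

Take a real function $e(\bar y)$ with compactly supported Fourier transform. In the realisation \eqref{U1} of this tunnel, take a non-zero test function $k$ supported to the right of all values of $Q_1$ on the support of $\hat e$. Then
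\[
S^{L_\lambda}_{k\otimes e}=c_0-c_1\int|\hat e(\eta)|^2Q_\lambda(\eta)\,d\eta\,,\qquad c_1>0\,.
\]
By Proposition \ref{limit}, $Q_\lambda(\eta)$ is concave in $\lambda$ for every $\eta$. So the positive matrix $\gamma^{ij}(u)$ is non-increasing. Its determinant is constant in our frame, so it is constant.
\end{proof}

\begin{corollary}
Consider a null cylinder in a conformally flat spacetime of dimension four or five. There is a normal reference state making the relative entropy convex, for all normal states and all deformations $f+\lambda q$, if and only if $\cN$ is shear-free for $0\leq t\leq1$, provided in the converse direction that this holds on a neighbourhood of that range.
\end{corollary}
\begin{proof}
Combine Theorems \ref{main} and \ref{shear}.
\end{proof}

For example, in Minkowski spacetime and for any mass, a reference state exists along the ingoing light front of a round sphere, and none exists along that of a non-round ellipsoid.

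\begin{thebibliography}{99}\small
\bibitem{Ar} H. Araki, \emph{A lattice of von Neumann algebras associated with the quantum theory of a free Bose field}, J. Math. Phys. 4 (1963).
\bibitem{AM} H. Araki, T. Masuda, \emph{Positive cones and $L_p$-spaces for von Neumann algebras}, Publ. RIMS 18 (1982).
\bibitem{AY} H. Araki, S. Yamagami, \emph{On quasi-equivalence of quasifree states of the canonical commutation relations}, Publ. RIMS 18 (1982).
\bibitem{AZ} H. Araki, L. Zsid\'o, \emph{Extension of the structure theorem of Borchers and its application to half-sided modular inclusions}, Rev. Math. Phys. 17 (2005).
\bibitem{ABL} A. Ashtekar, C. Beetle, J. Lewandowski, \emph{Geometry of generic isolated horizons}, Class. Quantum Grav. 19 (2002).
\bibitem{BS} A. N. Bernal, M. S\'anchez, \emph{Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions}, Lett. Math. Phys. 77 (2006).
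\bibitem{BFKLW} R. Bousso, Z. Fisher, J. Koeller, S. Leichenauer, A. C. Wall, \emph{Proof of the quantum null energy condition}, arXiv:1509.02542.
\bibitem{BFLW} R. Bousso, Z. Fisher, S. Leichenauer, A. C. Wall, \emph{Quantum focusing conjecture}, Phys. Rev. D 93 (2016).
\bibitem{CTT} H. Casini, E. Test\'e, G. Torroba, \emph{Modular Hamiltonians on the null plane and the Markov property of the vacuum state}, arXiv:1703.10656.
\bibitem{CF} F. Ceyhan, T. Faulkner, \emph{Recovering the QNEC from the ANEC}, Commun. Math. Phys. 377 (2020).
\bibitem{CLRR} F. Ciolli, R. Longo, A. Ranallo, G. Ruzzi, \emph{Relative entropy and curved spacetimes}, J. Geom. Phys. 172 (2022).
\bibitem{CLR} F. Ciolli, R. Longo, G. Ruzzi, \emph{The information in a wave}, Commun. Math. Phys. 379 (2020).
\bibitem{DMMR} C. Dappiaggi, V. Morinelli, G. Morsella, A. Ranallo, \emph{The modular Hamiltonian in asymptotically flat spacetime conformal to Minkowski}, arXiv:2505.20191.
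\bibitem{DPP} C. Dappiaggi, N. Pinamonti, M. Porrmann, \emph{Local causal structures, Hadamard states and the principle of local covariance in quantum field theory}, Commun. Math. Phys. 304 (2011).
\bibitem{F} T. Faulkner, \emph{Proof of the QNEC, without assumptions and under a weight}, arXiv:2611.11920.
\bibitem{FKM} Z. Fu, J. Koeller, D. Marolf, \emph{The quantum null energy condition in curved space}, arXiv:1706.01572.
\bibitem{FNW} S. A. Fulling, F. J. Narcowich, R. M. Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime, II}, Ann. Phys. 136 (1981).
\bibitem{Gb} C. G\'erard, \emph{Microlocal Analysis of Quantum Fields on Curved Spacetimes}, EMS (2019).
\bibitem{G} C. G\'erard, \emph{The Hartle--Hawking--Israel state on spacetimes with stationary bifurcate Killing horizons}, arXiv:1806.07645.
\bibitem{GW} C. G\'erard, M. Wrochna, \emph{Construction of Hadamard states by characteristic Cauchy problem}, arXiv:1409.6691.
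\bibitem{HL} S. Hollands, R. Longo, \emph{A new proof of the QNEC}, arXiv:2503.04651.
\bibitem{Ho} L. H\"ormander, \emph{A remark on the characteristic Cauchy problem}, J. Funct. Anal. 93 (1990).
\bibitem{KW} B. S. Kay, R. M. Wald, \emph{Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon}, Phys. Rep. 207 (1991).
\bibitem{Ko} H. Kosaki, \emph{Relative entropy of states: a variational expression}, J. Operator Theory 16 (1986).
\bibitem{MTW} V. Morinelli, Y. Tanimoto, B. Wegener, \emph{Modular operator for null plane algebras in free fields}, arXiv:2107.00039.
\bibitem{OP} M. Ohya, D. Petz, \emph{Quantum Entropy and Its Use}, Springer (1993).
\bibitem{Pe} R. Penrose, \emph{Any space-time has a plane wave as a limit}, in Differential Geometry and Relativity, Reidel (1976).
\bibitem{Ra} M. J. Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Commun. Math. Phys. 179 (1996).
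\bibitem{SS} G. Satishchandran, J. Sorce, \emph{Uniqueness of null-local modular flow}, arXiv:2607.20678.
\bibitem{Sh} D. Shale, \emph{Linear symmetries of free boson fields}, Trans. Amer. Math. Soc. 103 (1962).
\bibitem{SV} S. J. Summers, R. Verch, \emph{Modular inclusion, the Hawking temperature, and quantum field theory in curved spacetime}, Lett. Math. Phys. 37 (1996).
\bibitem{V} R. Verch, \emph{Local definiteness, primarity and quasiequivalence of quasifree Hadamard quantum states in curved spacetime}, Commun. Math. Phys. 160 (1994).
\bibitem{Wa} A. C. Wall, \emph{A proof of the generalized second law for rapidly changing fields and arbitrary horizon slices}, Phys. Rev. D 85 (2012).
\bibitem{Wi} H.-W. Wiesbrock, \emph{Half-sided modular inclusions of von Neumann algebras}, Commun. Math. Phys. 157 (1993).
\end{thebibliography}
\end{document}
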